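\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Rev}{\mathbf{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of the Revelation Gap for Pricing from Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{FHL-21} proved that a seller with one hidden sample from a buyer's value distribution can guarantee more revenue with a non-truthful mechanism than with any scale-invariant truthful one. Their central step is a $1.835$-approximation for the sample-bid mechanism on regular distributions. It is proved by a chain of revenue curve reductions followed by computer enumeration.

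We replace this step with two short lemmas, one based on a chord of the revenue curve and one on a tangent. The proof needs no computer and improves the ratio to $1.784$. We also show by hand that the best ratio of the mechanism on MHR distributions lies in $[1.2961,1.2963]$, and that no mechanism beats $8/7$ on uniform distributions. Combined with the published bounds on sample-based pricing that the original proof also uses, these results place the revelation gap in $[1.096,1.747]$ for regular distributions and in $[1.190,1.379]$ for MHR distributions. Both intervals are contained in the original ones.
\end{abstract}

\section{Introduction}

The revelation principle turns a mechanism into a truthful one by playing the agents' equilibrium strategies on their behalf. These strategies depend on the prior, so a designer who does not know the prior cannot carry out the conversion. The \emph{revelation gap} of \citet{FH-18} measures what such a designer loses by insisting on truthfulness.

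\citet{FHL-21} established a gap for revenue in a model with one item, one agent, and one sample that only the seller sees. They showed that the gap lies in $[1.066,1.859]$ for regular distributions and in $[1.190,1.467]$ for distributions with monotone hazard rate (MHR). Their \emph{sample-bid mechanism} is easy to state: a bid $b$ wins if it is at least the sample $s$, and it pays $\alpha\min\{b,s\}$ whether or not it wins.

The analysis for regular distributions is much harder. It splits into five cases, according to the monopoly quantile and the lowest value that bids above the monopoly reserve. It deforms the revenue curve through several parametric families while tracking the agent's best response, and it settles four of the cases by numerical enumeration. This paper gives a direct argument.

\subsection*{Main Results}

We prove the revelation gap theorem with narrower intervals (Theorem~\ref{thm:gap}). Table~\ref{tab} compares the bounds.

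\begin{table}[ht]
\centering\small
\caption{Prior-independent approximation ratios and revelation gaps. The first row is due to \citet{AB-19} and is an input to both proofs.}
\label{tab}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{\citet{FHL-21}} & \multicolumn{2}{c|}{This paper}\\
 & Regular & MHR & Regular & MHR\\
\hline
Sample-based pricing & $[1.957,1.996]$ & $[1.543,1.575]$ & same & same\\
Sample-bid, upper bound & $1.835$ & $1.296$ (see below) & $1.784$ & $1.2963$\\
All mechanisms, lower bound & $1.073$ & $1.073$ & $8/7$ & $8/7$\\
\hline
Revelation gap & $[1.066,1.859]$ & $[1.190,1.467]$ & $[1.096,1.747]$ & $[1.190,1.379]$\\
\hline
\end{tabular}
\end{table}

The main contribution is the proof for regular distributions in Section~\ref{sec:regular}. Once the prior is fixed, the mechanism earns as much as a random posted price whose distribution function is the interim allocation rule. The prices that earn at least a given amount $r$ form an interval. The random price is likely to fall in this interval if the value at its left end seldom wins and the value at its right end seldom loses. A chord of the revenue curve proves the first fact and a tangent proves the second. Integrating over $r$ finishes the proof. The distribution is never modified, so there is no need to compare best responses across priors.

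The MHR constant needs a small correction. The value $1.296$ is right to three decimals, but it is not literally an upper bound. With the original parameter $\alpha=0.824$ the ratio exceeds $1.297$, and no parameter brings it below $1.2961$ (Example~\ref{ex:mhr}). We prove $1.2963$ for $\alpha=0.8234$, which still gives the gap $1.190$.

Two results are used without proof, as they are in the original: the payment identity of \citet{mye-81} and the bounds of \citet{AB-19} on sample-based pricing. No lemma of \citet{FHL-21} is assumed.

\subsection*{Important Directions}

For $\alpha=0.7$, \citet{FHL-21} give a regular distribution on which the ratio is $1.628$. Our integral discards all revenue levels above $0.64$ of the optimum, and recovering some of them might close the distance. It would also be useful to have an equally short proof of the bounds for sample-based pricing.

\subsection*{Related Work}

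The model, the mechanism and the division of the theorem into three parts are due to \citet{FHL-21}. So are three ideas that we reprove: the mechanism prices at a multiple of the mean under MHR, an agent with a point-mass prior can imitate any other agent, and truthful mechanisms reduce to sample-based pricing. Pricing from one sample was studied earlier by \citet{DRY-15}, \citet{FILS-15} and \citet{HMR-18}. \citet[Section~6.4]{har-26} surveys the MHR gap.

The closest later work is \citet{TTW-26}. They study mechanisms that always serve a participating agent and charge a payment that depends on the hidden sample. They reduce the worst case of a monotone pricing policy to two parametric families, one for underpricing and one for overpricing. For MHR distributions they compute a revenue guarantee of $0.771$ for mean pricing with discount $0.823$. Their best rule guarantees about $0.79$, so ratios below $1.296$ are attainable by other mechanisms. Section~\ref{sec:mhr} uses the same dichotomy, and adds a convexity check that replaces the numerical minimization. As they note, their class does not capture the sample-bid mechanism beyond MHR, and we know of no other proof of its guarantee for regular distributions. They also prove impossibility results. We recall that an earlier version of their paper improved on $1.073$ for general mechanisms, and we claim no priority for the constant $8/7$.

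\section{Preliminaries}

\paragraph{Model.}
A value $v$ and a sample $s$ are drawn independently from a distribution $F$ on $(0,\infty)$. The agent knows $v$ and $F$, and the seller knows only $s$. A mechanism maps an action $b$ of the agent and the sample to an allocation probability $\tilde x(b,s)$ and a payment $\tilde p(b,s)\ge0$. The action set is arbitrary; an action may be a whole strategy in a protocol with many rounds.

Given $F$, each value $v\ge0$ plays a best response, with ties broken arbitrarily. We write $x(v)$, $p(v)$ and $u(v)=vx(v)-p(v)$ for her allocation, payment and utility in expectation over $s$. Mechanisms must be individually rational, i.e., $u(v)\ge0$. The revenue is $\Rev=\E[p(v)]$.

Let $S(t)=\Pr[s\ge t]$. Posting the price $t$ earns $P(t)=tS(t)$, with $P(\infty)=0$, and the optimal revenue is $\OPT=\sup_tP(t)$. The \emph{prior-independent approximation ratio} of a mechanism on a class of distributions is the supremum of $\OPT/\Rev$ over the class.

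\paragraph{Revenue Curve.}
For $q\in(0,1]$ let $V(q)=\max\{t:S(t)\ge q\}$. The revenue curve \citep{BR-89} is $R(q)=qV(q)$, extended to $q=0$ by its limit. A distribution is \emph{regular} if $R$ is concave, and \emph{MHR} if $S$ is log-concave. MHR distributions are regular and include point masses.

A regular distribution is supported on an interval and has no atom except possibly at the top. We have $P(t)=R(S(t))$ on the support and $P(t)=t$ below it. Let $q_m$ maximize $R$, and let $v_m=V(q_m)$ be the monopoly reserve, with $v_m=\infty$ if $q_m=0$. Then $P$ rises continuously from $0$ to $\OPT$ on $[0,v_m)$ and is non-increasing afterwards. Let $R'$ denote the left derivative. The tangent to $R$ at $q\in(0,1)$ has intercept
\[
I(q)=R(q)-qR'(q),
\]
which is non-negative and non-decreasing in $q$ by concavity.

\paragraph{Random Prices.}
We use the payment identity in the following standard form.

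\begin{lemma}[\citealp{mye-81}]\label{lem:price}
For any interim rules $x,p,u$ as above, there is a random price $\pi\in[0,\infty]$ such that, for all $v\ge0$,
\[
\Pr[\pi<v]\le x(v)\le\Pr[\pi\le v],\qquad u(v)=\E[(v-\pi)^+],\qquad p(v)\le\E[\pi\mathbf 1\{\pi\le v\}].
\]
Consequently $\Rev\le\E[P(\pi)]$, with equality if $x=1$ at every atom of $F$.
\end{lemma}
\begin{proof}
Myerson's characterization says that $x$ is non-decreasing and $u(v)=u(0)+\int_0^vx$. Here $u(0)=0$. Define $\pi$ by $\Pr[\pi\le v]=x(v+)$. Then $u(v)=\E[(v-\pi)^+]$ and
$p(v)=\E[\pi\mathbf 1\{\pi\le v\}]-v\,(x(v+)-x(v))$.
The last term vanishes outside a countable set, and also wherever $x(v)=1$.
\end{proof}

\section{The Sample-bid Mechanism}

\begin{definition}[\citealp{FHL-21}]
In the \emph{sample-bid mechanism} with parameter $\alpha>0$, an action is a bid $b\in[0,\infty]$, and $\tilde x(b,s)=\mathbf 1\{b\ge s\}$ and $\tilde p(b,s)=\alpha\min\{b,s\}$.
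\end{definition}

A best response exists because utility is upper semicontinuous in $b$. Bidding zero gives utility zero, so the mechanism is individually rational. Scaling values, samples and bids by a common factor scales all utilities and payments, so we may rescale $F$ freely.

The bid $V(q)$ costs $\alpha W(q)$ in expectation, where
\[
W(q)=\E[\min\{V(q),s\}]=R(q)+\int_q^1V(\tau)\,d\tau .
\]
We set $W(0)=\E[s]$, which may be infinite. The function $W$ is non-increasing.

\begin{lemma}\label{lem:br}
Let $F$ be regular, and let $y=1-x(v)$ be the probability that value $v$ loses.
\begin{enumerate}
\item[(a)] $u(v)\ge v(1-q)-\alpha W(q)$ for all $q\in(0,1]$.
\item[(b)] If $y<1$, then $p(v)=\alpha W(y)$.
\item[(c)] If $0<y<1$, then $vy=\alpha I(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bid $V(q)$ wins with probability at least $1-q$, which gives (a). A bid that loses with probability $y\in(0,1)$ equals $V(y)$, and a bid that never loses pays $\alpha s$. This gives (b).

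For (c), parts (a) and (b) show that $y$ maximizes $v(1-q)-\alpha W(q)$ over $q$. The left derivative of this function at $y$ is $-v+\alpha I(y)/y$, and it is non-negative by maximality. By concavity of $R$ it is at most the right derivative, which is non-positive by maximality. So it is zero.
\end{proof}

\section{The Sample-bid Mechanism for MHR Distributions}\label{sec:mhr}

\begin{theorem}\label{thm:mhr}
On MHR distributions, the sample-bid mechanism with $\alpha=0.8234$ has approximation ratio at most $1.2963$. For every $\alpha>0$ its ratio is at least $1.2961$.
\end{theorem}

We first identify the mechanism with a posted price.

\begin{lemma}\label{lem:mean}
If $F$ is MHR with mean $\mu$, then values above $\alpha\mu$ pay $\alpha\mu$ and values below $\alpha\mu$ pay nothing.
\end{lemma}
\begin{proof}
Log-concavity and $S(0)=1$ give $\Pr[s>b+t]\le\Pr[s>b]\,\Pr[s>t]$. Integrating over $t\ge0$ gives $\E[(s-b)^+]\le(1-F(b))\mu$, i.e., $\E[\min\{b,s\}]\ge F(b)\mu$. So the bid $b$ has utility at most $(v-\alpha\mu)F(b)$, with equality at $b=0$ and $b=\infty$. A value above $\alpha\mu$ therefore wins surely and pays $\alpha\mu$. A value below $\alpha\mu$ never wins, and so pays nothing.
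\end{proof}

For $\alpha=0.8234$ define
\begin{align*}
g_1(z)&=\ln\alpha+\ln\frac{e^z-1}{z}-\alpha(1-e^{-z}) &&(z>0),\\
g_2(z)&=\ln\alpha+\ln\frac{z+1}{z}+z-\alpha(z+1) &&(z\ge1).
\end{align*}
Both are sums of convex functions, since $(e^z-1)/z=\int_0^1e^{zt}\,dt$ is log-convex. Direct evaluation gives
\[
g_1(0.43),\ g_2(1.932)\in(-0.25940,\,-0.25939),\qquad g_1'(0.43),\ g_2'(1.932)\in(0,\,10^{-4}).
\]
The tangents at these two points show that, on their whole domains,
\begin{equation}\label{eq:g}
g_1,\ g_2\ \ge\ -0.2595\ >\ -\ln1.2963 .
\end{equation}
The same two points give the lower bound in Theorem~\ref{thm:mhr}.

\begin{example}\label{ex:mhr}
Let $X$ be exponential with mean $1$. For the law of $\min\{X,0.43\}$, which is the example of \citet{FHL-21}, $\Rev/\OPT$ increases with $\alpha\le0.8234$ and ends at $e^{g_1(0.43)}$. For the law of $1.932+X$, it starts at $e^{g_2(1.932)}$ and decreases with $\alpha\ge0.8234$. So every $\alpha$ has ratio at least $e^{0.25939}>1.2961$. For $\alpha=0.824$, the law of $2+X$ gives the ratio $2e^{0.472}/2.472>1.297$.
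\end{example}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mhr}]
The price $w=\alpha\mu$ lies below the top of the support, so it is not an atom and $\Rev=P(w)$ by Lemma~\ref{lem:mean}.

\textsl{Case (i) $w\le v_m$:}
Let $z=-\ln S(v_m)$. If $z=0$, then $\mu\ge v_m$ and $P(w)=w\ge\alpha\,\OPT$, which suffices. Otherwise rescale so that $v_m=z$. Log-concavity gives $S(t)\ge e^{-t}$ on $[0,z]$, so $w\ge w_0=\alpha(1-e^{-z})$. Since $P$ is non-decreasing up to $v_m$,
\[
\frac{P(w)}{\OPT}\ge\frac{w_0e^{-w_0}}{ze^{-z}}=e^{g_1(z)}.
\]

\textsl{Case (ii) $w>v_m$:}
Take a tangent to $\ln S$ at $w$, with slope $-\lambda$. Then $1/w-\lambda$ is the slope of a tangent to the concave function $\ln P$ to the right of its maximum, so $\lambda w\ge1$. Rescale so that $\lambda=1$. Now $S(t)\le\min\{1,e^{h-t}\}$ for some $h\ge0$, with equality at $t=w$. With $z=\max\{h,1\}$, this gives $\mu\le z+1$ and $\OPT\le ze^{h-z}$. Thus $1\le w\le\alpha(z+1)$. Since $te^{-t}$ decreases for $t\ge1$,
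\[
\frac{P(w)}{\OPT}\ge\frac{we^{-w}}{ze^{-z}}\ge e^{g_2(z)}.
\]
In both cases \eqref{eq:g} completes the proof.
\end{proof}

\section{The Sample-bid Mechanism for Regular Distributions}\label{sec:regular}

\begin{theorem}\label{thm:regular}
On every regular distribution, the sample-bid mechanism with $\alpha=0.7$ earns at least $0.5607\cdot\OPT$. Its approximation ratio is therefore at most $1.784$.
\end{theorem}

Throughout this section $\alpha=0.7$, and $F$ is scaled so that $\OPT=R(q_m)=1$. Consider a value that would earn $r\le16/25$ if it were posted as a price. We show that it seldom wins if it is too low a price, and that it seldom loses if it is too high a price.

\begin{lemma}\label{lem:low}
If $0<v<v_m$ and $r=P(v)\le16/25$, then
\[
x(v)\le\Big(1+\alpha(1-q_m)-\frac{\alpha}{r}\Big)^+ .
\]
\end{lemma}
\begin{proof}
The revenue curve lies above the chord from $(q_m,1)$ to $(1,0)$:
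\begin{equation}\label{eq:chord}
(1-q_m)R(q)\ge1-q\qquad\text{for } q\in[q_m,1].
\end{equation}
Taking $q=S(v)=r/v$ gives $(1-q_m)r\ge1-r/v$, an inequality that is trivial when $S(v)=1$. Equivalently,
\begin{equation}\label{eq:rv}
\frac1r\le1-q_m+\frac1v .
\end{equation}
Let $y=1-x(v)$. We may assume that $y<1$.

We claim that $y>q_m$. If not, individual rationality and Lemma~\ref{lem:br}(b) give $v\ge\alpha W(q_m)$. By \eqref{eq:chord},
\[
W(q_m)\ge1+\int_{q_m}^1\frac{1-q}{(1-q_m)\,q}\,dq=\frac{\ln(1/q_m)}{1-q_m}=\Big(\int_0^1q_m^t\,dt\Big)^{-1}.
\]
The resulting bound also holds for $q_m=1$, where $W(1)=1$, and for $q_m=0$, where $W(0)=\infty$. Apply the trapezoid rule to the convex function $t\mapsto q_m^t$, and then use $2\sqrt{q_m}\le\frac59+\frac95q_m$:
\[
\frac1v\le\frac1\alpha\int_0^1q_m^t\,dt\le\frac{1+2\sqrt{q_m}+q_m}{4\alpha}\le\frac59+q_m .
\]
Now \eqref{eq:rv} gives $r\ge9/14>16/25$, a contradiction.

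So $q_m<y<1$. The tangent at $y$ has non-positive slope and is at least $1$ at $q_m$, so $I(y)\ge1$. Lemma~\ref{lem:br}(c) and \eqref{eq:rv} give $y\ge\alpha/v\ge\alpha/r-\alpha(1-q_m)$.
\end{proof}

\begin{lemma}\label{lem:high}
If $0<q<q_m$ and $r=R(q)\le16/25$, then the value $v=V(q)$ satisfies
\[
1-x(v)\le\frac{\alpha\,q_m\,r}{4(1-r)} .
\]
\end{lemma}
\begin{proof}
Write $R'(q)=\theta v$. Then $I(q)=(1-\theta)r$, so $\theta\le1$. The revenue curve lies below its tangent at $q$:
\begin{equation}\label{eq:tangent}
R(\tau)\le(1-\theta)r+\theta v\tau\qquad\text{for }\tau\in[0,1].
\end{equation}
At $\tau=q_m$ this reads $\theta v(q_m-q)\ge1-r$. Hence $\theta>0$ and
\begin{equation}\label{eq:vq}
vq_m\ge r+\frac{1-r}{\theta}.
\end{equation}
Let $y=1-x(v)$. We may assume that $y>0$.

We claim that $y<q_m$. Suppose not, and consider the deviation to the bid $V(y')$ with $y'=y/e^2$. The agent already pays at least $\alpha\int_y^1V$, by Lemma~\ref{lem:br}(b) if $y<1$ and trivially if $y=1$. So Lemma~\ref{lem:br}(a) and \eqref{eq:tangent} give
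\[
v(y-y')\le\alpha\Big(R(y')+\int_{y'}^y\frac{R(\tau)}{\tau}\,d\tau\Big)\le\alpha\big(3(1-\theta)r+\theta vy\big).
\]
We have $y-y'\ge0.86\,y$. Also $vy\ge vq_m\ge r\big(1+\frac9{16\theta}\big)$, by \eqref{eq:vq} and $r\le16/25$. Therefore
\[
(0.86-0.7\theta)\Big(1+\frac9{16\theta}\Big)\le2.1\,(1-\theta),
\qquad\text{i.e.,}\qquad
22.4\,\theta^2-26.14\,\theta+7.74\le0 .
\]
This is impossible, because $26.14^2<684<4\cdot22.4\cdot7.74$.

So $0<y<q_m$ and $R'(y)\ge0$. Lemma~\ref{lem:br}(c) gives $vy=\alpha I(y)\le\alpha R(y)$. Thus $V(q)=v\le\alpha V(y)$, which forces $y<q$. It follows that $vy\le\alpha I(q)=\alpha(1-\theta)r$. Finally, \eqref{eq:vq} gives $1/v\le\theta q_m/(1-r)$, so
\[
y\le\frac{\alpha\,q_m\,r\;\theta(1-\theta)}{1-r}\le\frac{\alpha\,q_m\,r}{4(1-r)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $\pi$ be the random price of Lemma~\ref{lem:price}. It is finite, because Lemma~\ref{lem:br}(a) implies $x(v)\to1$ as $v\to\infty$. If $F$ has an atom at the top of its support, then letting $q\to0$ in Lemma~\ref{lem:high} shows that $x=1$ there. Hence $\Rev=\E[P(\pi)]$.

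Fix $r\in(0,16/25)$, and choose $v^-<v_m$ with $P(v^-)=r$. If $R(0)<r$, choose $q\in(0,q_m)$ with $R(q)=r$ and let $v^+=V(q)$. Otherwise let $v^+=\infty$. Every finite price in $[v^-,v^+]$ earns at least $r$. Moreover $\Pr[\pi<v^-]\le x(v^-)$ and $\Pr[\pi>v^+]\le1-x(v^+)$, where $x(\infty)=1$. Lemmas~\ref{lem:low} and~\ref{lem:high} now give
\[
\Rev\ge\int_0^{16/25}\Pr[P(\pi)\ge r]\,dr
\ge\int_0^{16/25}\left[1-\Big(1+\alpha(1-q_m)-\frac\alpha r\Big)^+-\frac{\alpha\,q_m\,r}{4(1-r)}\right]dr .
\]
The last integrand is concave in $q_m$, so the integral is smallest at $q_m=0$ or at $q_m=1$. Its values there are, respectively,
\[
0.252+0.7\ln\frac{272}{175}>0.5607
\qquad\text{and}\qquad
0.752-0.35\ln\frac53>0.573 .\qedhere
\]
\end{proof}

\section{Prior-independent Approximation Lower Bound}

As in \citet{FHL-21}, point masses count as uniform distributions. We apply their imitation argument directly to the utility of the highest value.

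\begin{theorem}\label{thm:lower}
Every mechanism has approximation ratio at least $8/7$ on uniform distributions.
\end{theorem}
\begin{proof}
Suppose that the mechanism earns at least $\rho\cdot\OPT$ on every uniform distribution. Let $F$ be uniform on $[3,5]$, so that $\OPT=3$, and let $b$ be the action of value $5$ under $F$.

Under the point mass at $s\in[3,5]$, the agent pays at least $\rho s$, so her utility is at most $(1-\rho)s$. She could play $b$, so $s\tilde x(b,s)-\tilde p(b,s)\le(1-\rho)s$. Adding $(5-s)\tilde x(b,s)\le5-s$ and averaging over $s\sim F$ gives $u(5)\le5-4\rho$ under $F$.

For this $F$, every price $t$ satisfies $P(t)\le(5-t)^++9/8$. On $[3,5]$ this says $(t-2)(5-t)/2\le9/8$, and elsewhere it is clear. By Lemma~\ref{lem:price},
\[
3\rho\le\E[P(\pi)]\le u(5)+\frac98\le\frac{49}8-4\rho ,
\]
and so $\rho\le7/8$.
\end{proof}

\section{Revelation Gap}

A mechanism is \emph{truthful} if its actions are reported values and $b=v$ is a best response for every $v$ and every $F$. It is \emph{scale-invariant} if scaling $v$ and $F$ together leaves the interim allocation unchanged. Following \citet{FHL-21}, the \emph{revelation gap} of a class of distributions is the optimal approximation ratio of scale-invariant truthful mechanisms divided by that of all mechanisms.

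A \emph{scale-invariant sample-based pricing} posts the price $\gamma s$, where $\gamma\ge0$ is drawn from a fixed distribution. It is a scale-invariant truthful mechanism.

\begin{theorem}[\citealp{AB-19}; see also \citealp{ABB-22}]\label{thm:AB}
The optimal approximation ratio of scale-invariant sample-based pricing with one sample lies in $[1.957,1.996]$ for regular distributions and in $[1.543,1.575]$ for MHR distributions.
\end{theorem}

\begin{lemma}\label{lem:truthful}
For every scale-invariant truthful mechanism, some scale-invariant sample-based pricing earns at least as much on every distribution.
\end{lemma}
\begin{proof}
Under the point mass at $s$, the interim rules are $\tilde x(\cdot,s)$ and $\tilde p(\cdot,s)$. Lemma~\ref{lem:price} gives a random price $\pi_s$ with $\tilde p(v,s)\le\E[\pi_s\mathbf 1\{\pi_s\le v\}]$ for all $v$. Scale invariance gives $\tilde x(v,s)=\tilde x(v/s,1)$, so $\pi_s$ has the law of $s\pi_1$. Take $\gamma=\pi_1$. Replacing an infinite $\gamma$ by $1$ can only add revenue.
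\end{proof}

\begin{theorem}\label{thm:gap}
For one item, one agent and one sample, the revelation gap lies in $[1.096,1.747]$ for regular distributions and in $[1.190,1.379]$ for MHR distributions.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:truthful}, the numerator of the gap obeys the bounds of Theorem~\ref{thm:AB}. Uniform distributions are MHR, so Theorems~\ref{thm:mhr}, \ref{thm:regular} and~\ref{thm:lower} place the denominator in $[8/7,\,1.784]$ for regular distributions and in $[8/7,\,1.2963]$ for MHR distributions. Finally,
\[
\frac{1.957}{1.784}>1.096,\qquad
\frac{1.996}{8/7}<1.747,\qquad
\frac{1.543}{1.2963}>1.190,\qquad
\frac{1.575}{8/7}<1.379 .\qedhere
\]
\end{proof}

\end{document}
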